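\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of an almost sure upper bound\\
for random multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof that the partial sums of a Steinhaus or
Rademacher random multiplicative function $f$ almost surely satisfy
\[
\sum_{n\le x}f(n)\ll\sqrt{x\log\log x}.
\]
This contains Caich's bound $\sqrt{x}(\log\log x)^{3/4+\varepsilon}$. The proof
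rests on the invariance of the law of $f$ under a change of sign at one prime.
It uses neither a decomposition by the largest prime factor nor multiplicative
chaos.
\end{abstract}

\section{Introduction}

This article gives a simple way to bound the largest fluctuations of
$M_f(x):=\sum_{n\le x}f(n)$ when $f$ is a random multiplicative function. We
treat the two usual models together. In both, the values $f(p)$ at the primes
are independent. In the \emph{Steinhaus} model they are uniform on the unit
circle and $f$ is completely multiplicative. In the \emph{Rademacher} model they
are uniform on $\{-1,1\}$ and $f$ is multiplicative and supported on the
squarefree integers.

Write $\log_k$ for the $k$-th iterate of the logarithm. If all the $f(n)$ were
independent, the law of the iterated logarithm would give
$M_f(x)\ll\sqrt{x\log_2x}$ almost surely. For multiplicative $f$ this bound was
reached only recently. In the Rademacher case, Wintner \cite{Wintner} obtained
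$O(x^{1/2+\varepsilon})$. After work of Erd\H{o}s and of Hal\'asz \cite{Halasz},
this was lowered to $O(\sqrt{x}(\log_2x)^{2+\varepsilon})$ by
Lau--Tenenbaum--Wu \cite{LTW} and Basquin \cite{Basquin}. Caich \cite{Caich}
then proved that in both models, for every $\varepsilon>0$, almost surely
\begin{equation}\label{eq:caich}
M_f(x)\ll\sqrt{x}\,(\log_2x)^{3/4+\varepsilon}.
\end{equation}

In the other direction, Harper \cite{HarperLarge} showed that no exponent below
$1/4$ is admissible, and conjectured that $1/4+\varepsilon$ is. Mastrostefano
\cite{Mastrostefano} confirmed this for the sum over integers with a prime
factor above $\sqrt{x}$. The conjecture was proved in 2026 by Durkan and
Pearce-Crump \cite{DPC} and independently by Verreault \cite{Verreault}, who
obtained $O(\sqrt{x}(\log_2x)^{1/4}(\log_3x)^{1+\varepsilon})$. Proofs of the
Rademacher case by Korsky and by H\o ystad, which we have not seen, are reported
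in \cite{DPC}. In that case Buraczewski and Iksanov \cite{BI} have also found a
law of the iterated logarithm with a random normalisation.

The proofs in \cite{Caich,DPC,Verreault} share one plan. The integers are sorted
by their largest prime factor $P(n)$. Those for which $P(n)$ is small or
repeated are discarded, and what is left is a martingale with quadratic
variation of the form
\begin{equation}\label{eq:old}
\sum_p\bigg|\sum_{n\le x/p,\ P(n)<p}f(n)\bigg|^2 .
\end{equation}
The main difficulty is that both conditions on $n$ move with $p$. It is met by
cutting the primes into blocks and applying maximal inequalities, conditional
moment bounds and stopping arguments to the blocks, together with Harper's
estimate for critical multiplicative chaos \cite{HarperLow}.

Our purpose is to show that \eqref{eq:old} need not appear at all. We prove the
following theorem, quoting only the estimates of Chebyshev, Mertens and
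Brun--Titchmarsh, the Borel--Cantelli lemma, and the almost sure boundedness of
a nonnegative martingale.

\begin{theorem}\label{thm:main}
In both the Steinhaus and the Rademacher model, almost surely,
\[
M_f(x)\ll\sqrt{x\log_2x}\qquad(x\to+\infty).
\]
In particular \eqref{eq:caich} holds almost surely for every $\varepsilon>0$.
\end{theorem}

The constant may depend on the realisation of $f$. Since $1/2<3/4$, the bound
\eqref{eq:caich} follows with any fixed constant once $x$ is large enough.

Harper's estimate plays no part in the proof of Theorem \ref{thm:main}. If it is
inserted at the last step, one recovers the conjectured exponent, with a smaller
power of $\log_3x$ than in \cite{DPC,Verreault}.

\begin{corollary}\label{cor:sharp}
In both models, for every $\varepsilon>0$, almost surely,
\[
M_f(x)\ll\sqrt{x}\,(\log_2x)^{1/4}(\log_3x)^{1/2+\varepsilon}\qquad(x\to+\infty).
\]
\end{corollary}

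\section{Sketch of the proof}

Put $G(x):=M_f(x)/\sqrt{x}$, and let $G^{(p)}$ be the same function after $f(p)$
has been replaced by $-f(p)$. Let $L=\log X$ and $\sqrt{X}\le x\le X$.
Chebyshev's identity $\log n=\sum_{d\mid n}\Lambda(d)$, the usual starting point
for mean values of multiplicative functions, gives
\begin{equation}\label{eq:sketch1}
\sum_{p\le X}\frac{\log p}{L}\big(G(x)-G^{(p)}(x)\big)\approx\frac{2\log x}{L}\,G(x).
\end{equation}
So sign changes, weighted by $\log p$, pull $G$ towards zero. Their mean square
is
\begin{equation}\label{eq:sketch2}
\sum_{p\le X}\frac{\log p}{L}\big|G(x)-G^{(p)}(x)\big|^2
\approx\frac4L\sum_{p\le X}\frac{\log p}{p}|G(x/p)|^2 .
\end{equation}
Unlike \eqref{eq:old}, this involves only complete sums. Up to small errors it
is bounded, for all $x$ at once, by a multiple of
$L^{-1}\int_1^X|G(y)|^2\dd y/y$, and this mean square is dominated by a
nonnegative martingale.

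Let $\sigma^2$ be roughly the maximum of \eqref{eq:sketch2} over $x$. Let $N$ be
the $\ell$-th power mean of $|G|$ on $[\sqrt X,X]$ with $\ell\asymp\log_2X$,
which is essentially the supremum of $|G|$ there. If $N$ is much larger than
$\sqrt{\ell}\,\sigma$, Taylor's formula shows that the pull \eqref{eq:sketch1}
wins, so that sign changes decrease $N$ on average. But sign changes preserve
the law of $f$, and each moves $\sigma$ only by a factor $1+O(p^{-1/2})$. From
this we deduce that $N\ll\sqrt{\ell}\,\sigma$ with probability $1-O(\ell^{-2})$,
which is enough.

This last step is a self-normalised form of Stein's method of exchangeable pairs
\cite{Stein}, as adapted to concentration inequalities by Chatterjee
\cite{Chatterjee}, with one-sided increments as in \cite{BBLM}. Chatterjee and
Soundararajan \cite{CS} applied Stein's method to random multiplicative
functions to prove a central limit theorem in short intervals. An identity for
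changing one sign is used in \cite{BI} to prove a zero--one law. The auxiliary
lemmas are versions of known arguments and are credited where they occur.

\section{Preliminary results}

\subsection{Notation}

The letter $p$ denotes a prime, $P(1):=1$, $\tau_k$ is the $k$-fold divisor
function and $t_+:=\max(t,0)$. Implied constants are absolute unless a subscript
says otherwise. The function $G(x)=M_f(x)/\sqrt{x}$ is defined for $x>0$ and
vanishes for $x<1$.

Throughout, $\ell$ is a large integer, and
\[
L:=2^{\ell},\qquad X=X_\ell:=\e^{L},\qquad\text{so that}\quad X_{\ell-1}=\sqrt{X}.
\]
Let $\rho$ be the probability measure $2\,\dd x/(Lx)$ on $[\sqrt X,X]$. We set
\[
H:=\sup_{x\le X}|G(x)|,\qquad
I:=\frac1L\int_1^X|G(x)|^2\frac{\dd x}{x},\qquad
N:=\bigg(\int|G|^{\ell}\,\dd\rho\bigg)^{1/\ell},
\]
and write $H_\ell$, $I_\ell$ when $\ell$ varies. On bounded functions on $(0,X]$
we define the norm
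\[
\|g\|_*:=L^{-1/4}\sup_{x\le X}|g(x)|
+\sup_{\substack{x\le X\\ k\in\{1,2\}}}
\bigg(\frac1L\sum_{p\le X}\frac{\log p}{p}\,\big|g(x/p^k)\big|^2\bigg)^{1/2},
\]
and we put $\sigma:=\|G\|_*$. From the definition and $G(1)=1$,
\begin{equation}\label{eq:norm}
\|g(\cdot/d)\|_*\le\|g\|_*\quad(d\ge1),\qquad 1\le H\le L^{1/4}\sigma .
\end{equation}
The quantities $H,I,N,\sigma$ are continuous functions of finitely many $f(p)$.

A superscript $(p)$ means that a quantity is computed with $-f(p)$ in place of
$f(p)$, the values at the other primes being kept. In both models
$f\mapsto f^{(p)}$ is an involution which preserves the law of $f$. We weight
these sign changes by
\[
\nu_p:=\frac{\log p}{L}\quad\text{if }L<p\le X,\qquad \nu_p:=0\quad\text{otherwise}.
\]

\subsection{Known tools}

\begin{lemma}[Chebyshev, Mertens, Brun--Titchmarsh]\label{lem:primes}
For $y\ge2$,
\[
\sum_{p\le y}\log p\ll y,\qquad
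\sum_{p\le y}\frac{\log p}{p}\ll\log y,\qquad
\prod_{p\le y}\Big(1-\frac1p\Big)^{-1}\ll\log y,
\]
and every interval of length $y$ contains $O(y/\log y)$ primes.
\end{lemma}

\begin{proof}
See \cite[Chapters 2 and 3]{MV}.
\end{proof}

The next lemma is the simplest case of Bonami's inequality \cite{Bonami}.

\begin{lemma}\label{lem:fourth}
For every finite set $B$ of positive integers,
\[
\E\bigg[\Big|\sum_{n\in B}f(n)\Big|^4\bigg]\le\Big(\sum_{n\in B}\tau_3(n)\Big)^2 .
\]
\end{lemma}

\begin{proof}
In the Steinhaus case the left side counts the solutions of $ab=cd$ in $B$. It
is therefore at most $\sum_{a,b\in B}\tau_2(ab)$, and
$\tau_2(ab)\le\tau_3(a)\tau_3(b)$.

In the Rademacher case we may assume that the elements of $B$ are squarefree. We
use induction on the number of primes dividing their product, the case
$B\subset\{1\}$ being trivial. For such a prime $p$, write the sum as $U+f(p)V$,
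where $U$ and $V$ do not involve $f(p)$. Its fourth moment is
\[
\E[U^4]+6\,\E[U^2V^2]+\E[V^4]\le\big(\E[U^4]^{1/2}+3\,\E[V^4]^{1/2}\big)^2 .
\]
Apply the induction hypothesis to $U$ and $V$, and use $\tau_3(pm)=3\tau_3(m)$
for $p\nmid m$.
\end{proof}

Let $\Psi_f(x,y):=\sum_{n\le x,\,P(n)\le y}f(n)$. The number
$c_p:=\sum_{k\ge0}|f(p^k)|^2p^{-k}$ equals $(1-1/p)^{-1}$ or $1+1/p$, according
to the model. For $y\ge1$ put
\[
W_y:=\prod_{p\le y}c_p^{-1}\int_0^{+\infty}|\Psi_f(x,y)|^2\frac{\dd x}{x^2}.
\]
This is the martingale of \cite[Lemma 2.5]{Verreault}. Close variants appear in
\cite{Mastrostefano,Caich}.

\begin{lemma}\label{lem:energy}
The process $(W_y)$ is a nonnegative martingale, and $I_\ell\ll W_{X_\ell}$.
Consequently $\sup_\ell I_\ell<+\infty$ almost surely.
\end{lemma}

\begin{proof}
We have $W_1=1$, and $W_y$ changes only at primes. In the identity
$\Psi_f(x,p)=\sum_{k\ge0}f(p^k)\Psi_f(x/p^k,p-1)$, the $f(p^k)$ are orthogonal,
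and independent of the values of $f$ at smaller primes. Given those values, the
expectation of $\int_0^{+\infty}|\Psi_f(x,p)|^2\dd x/x^2$ is thus
\[
\sum_{k\ge0}|f(p^k)|^2\int_0^{+\infty}|\Psi_f(x/p^k,p-1)|^2\frac{\dd x}{x^2}
=c_p\int_0^{+\infty}|\Psi_f(x,p-1)|^2\frac{\dd x}{x^2}.
\]
So $(W_y)$ is a nonnegative martingale, and hence is almost surely bounded.
Finally, $M_f(x)=\Psi_f(x,X)$ for $x\le X$, and $\prod_{p\le X}c_p\ll L$.
\end{proof}

\subsection{New tools}

We now make \eqref{eq:sketch1} and \eqref{eq:sketch2} precise. The following
lemma holds for every realisation of $f$.

\begin{lemma}\label{lem:flip}
Let $D_p:=G-G^{(p)}$. For every prime $p$,
\begin{equation}\label{eq:small}
\|D_p\|_*\le7\sigma/\sqrt{p}.
\end{equation}
Moreover, uniformly for $1\le x\le X$,
\begin{align}
\sum_p\nu_p|D_p(x)|^2&\ll\sigma^2,\label{eq:noise}\\
\sum_p\nu_pD_p(x)&=\frac{2\log x}{L}\,G(x)+O(\sigma).\label{eq:drift}
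\end{align}
\end{lemma}

\begin{proof}
Let $\eta=1$ in the Steinhaus case and $\eta=-1$ in the Rademacher case. For
$\Re s>1$, the Euler factor of $F(s):=\sum_nf(n)n^{-s}$ at $p$ is
$(1-\eta z_p)^{-\eta}$, where $z_p:=f(p)p^{-s}$. In both cases, changing the
sign of $f(p)$ multiplies $F$ by
\[
\frac{1-z_p}{1+z_p}=1-2\sum_{k\ge1}(-1)^{k-1}z_p^k .
\]
Summing the coefficients up to $x$ gives
\begin{equation}\label{eq:D}
D_p(x)=2\sum_{k\ge1}(-1)^{k-1}\frac{f(p)^k}{p^{k/2}}\,G(x/p^k).
\end{equation}
By \eqref{eq:norm} we get $\|D_p\|_*\le2\sigma/(\sqrt p-1)$, which implies
\eqref{eq:small}. We also get $|D_p(x)|^2\ll|G(x/p)|^2/p+H^2/p^2$. So the sum in
\eqref{eq:noise} is $\ll\sigma^2+H^2/L\ll\sigma^2$.

Next, $-F'=F\sum_p(\log p)\,z_p/(1-\eta z_p)$, and
\[
M_f(x)\log x-\sum_{n\le x}f(n)\log n=\int_1^xM_f(t)\frac{\dd t}{t}\ll H\sqrt{x}.
\]
Summing coefficients again, we find
\begin{equation}\label{eq:log}
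G(x)\log x=\sum_{p\le X}\log p\sum_{k\ge1}\eta^{k-1}\frac{f(p)^k}{p^{k/2}}\,G(x/p^k)+O(H).
\end{equation}
Insert \eqref{eq:D} and \eqref{eq:log} in $2G(x)\log x-L\sum_p\nu_pD_p(x)$. The
terms with $k=1$ and $p>L$ cancel, and those with $k\ge3$ contribute $O(H)$. The
difference is therefore
\[
\ll H+H\sum_{p\le L}\frac{\log p}{\sqrt p}+\sum_{p\le X}\frac{\log p}{p}\,|G(x/p^2)|
\ll H\sqrt{L}\log L+L\sigma\ll L\sigma,
\]
by the Cauchy--Schwarz inequality, Lemma \ref{lem:primes} and \eqref{eq:norm}.
This is \eqref{eq:drift}.
\end{proof}

\section{Reduction of the problem}

In this section we reduce Theorem \ref{thm:main} to a comparison between $N$ and
$\sigma$. We first show that $G$ varies little over short intervals, by the
fourth moment argument of \cite[Lemma 2.3]{LTW}. Put $\delta:=L^{-20}$.

\begin{lemma}\label{lem:local}
Almost surely, for all large $\ell$ and all $y,z\in[1,X]$ with
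$|\log(y/z)|\le\delta$,
\[
|G(z)|\le2|G(y)|+z^{-1/2}+L^{-1}.
\]
\end{lemma}

\begin{proof}
Call \emph{dyadic} a set $\{a2^s+1,\dots,(a+1)2^s\}$ with integers $a,s\ge0$.
Let $B$ run over the dyadic subsets of $[1,X]$ with $|B|\le2\delta\max B$, and
put
\[
R:=\sum_B\frac1{(\max B)^2}\Big|\sum_{n\in B}f(n)\Big|^4 .
\]
Each integer lies in $O(L)$ of these sets. By Lemma \ref{lem:fourth} and the
Cauchy--Schwarz inequality,
\[
\E[R]\le\sum_B\frac{|B|}{(\max B)^2}\sum_{n\in B}\tau_3(n)^2
\ll\delta L\sum_{n\le X}\frac{\tau_3(n)^2}{n}\ll L^{-10},
\]
since the last sum is at most $\prod_{p\le X}(1+9/p+O(p^{-2}))\ll L^9$. By
Markov's inequality and the Borel--Cantelli lemma, almost surely $R\le L^{-9}$
for all large $\ell$.

The difference $M_f(z)-M_f(y)$ involves at most $2\delta\min(y,z)+1$ consecutive
integers. After one is removed, the others split into dyadic sets, at most two
of each size, and all these sets occur in $R$. Hence
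\[
|M_f(z)-M_f(y)|\le1+O\big(LR^{1/4}\sqrt z\big)\le1+\sqrt z/L
\]
for large $\ell$. Divide by $\sqrt z$.
\end{proof}

The lemma lets us pass from $N$ to a supremum, and from a sum over primes to an
integral. The second use follows the smoothing step of Harper \cite{HarperLow}.

\begin{lemma}\label{lem:compare}
Almost surely, for all large $\ell$,
\[
\sup_{\sqrt X\le z\le X}|G(z)|\ll N+L^{-1}
\qquad\text{and}\qquad
\sigma\ll\sqrt{I}+L^{-1/4}H .
\]
\end{lemma}

\begin{proof}
Assume the conclusion of Lemma \ref{lem:local}. For $z\in[\sqrt X,X]$, the set
of $y\in[\sqrt X,X]$ with $|\log(y/z)|\le\delta$ has $\rho$-measure at least
$\delta/L=2^{-21\ell}$. So it contains a point with $|G(y)|\le2^{21}N$. This
gives the first bound.

For the second, fix $x\le X$ and $k\in\{1,2\}$, and let
$S:=\sum_{p^k\le x}|G(x/p^k)|^2(\log p)/p$. The primes $p\le\delta^{-2}$
contribute $O(H^2\log L)$ to $S$. For each of the others, Lemma \ref{lem:local}
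gives
\[
|G(x/p^k)|^2\ll\frac1\delta\int_{x/p^k}^{\e^{\delta}x/p^k}|G(y)|^2\frac{\dd y}{y}
+\frac{p^k}{x}+\frac1{L^2}.
\]
The last two terms contribute
$\ll x^{-1/k}\sum_{p\le x^{1/k}}\log p+L^{-1}\ll1$ to $S$. For a given $y$, the
primes whose range of integration contains $y$ lie in an interval
$[t,t+2\delta t]$ with $t\ge\delta^{-2}$. Since $\delta t\ge\sqrt t$, there are
$O(\delta t/\log t)$ of them by Lemma \ref{lem:primes}, and their total weight
$\sum(\log p)/p$ is $O(\delta)$. So the integrals contribute $O(LI)$. Thus
$S/L\ll I+H^2(\log L)/L$, and the second bound follows.
\end{proof}

Let $C_0$ be the absolute constant of Lemma \ref{lem:pull} below, and define the
event
\[
\mathcal{B}_\ell:=\big\{N>2C_0\sqrt{\ell}\,\sigma\big\}.
\]

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming that
{$\sum_\ell\PP[\mathcal{B}_\ell]$} converges]
By the Borel--Cantelli lemma, Lemma \ref{lem:compare} and $H_\ell\ge1$, there is
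an absolute constant $C$ such that almost surely, for all large $\ell$,
\begin{equation}\label{eq:final}
\sup_{X_{\ell-1}\le x\le X_\ell}|G(x)|
\le C\sqrt{\ell I_\ell}+C\sqrt{\ell}\,2^{-\ell/4}H_\ell .
\end{equation}
The last term is at most $H_\ell/2$ for large $\ell$. If $H_\ell>H_{\ell-1}$,
the left side equals $H_\ell$. Hence, for all large $\ell$,
\[
H_\ell\le\max\big(H_{\ell-1},\,2C\sqrt{\ell I_\ell}\,\big).
\]
By Lemma \ref{lem:energy} and induction, almost surely $H_\ell\ll_f\sqrt\ell$.
This proves the theorem, because $\ell\asymp\log_2x$ for
$X_{\ell-1}\le x\le X_\ell$.
\end{proof}

\section{Upper bound of \texorpdfstring{$\PP[\mathcal{B}_\ell]$}{P[B]}}

Put $Z:=N/\sigma$. We show that sign changes decrease $N$ on average when $Z$ is
large, and then that this forces $Z$ to be large only rarely.

\subsection{Bounding \texorpdfstring{$N-N^{(p)}$}{N-N(p)}}

\begin{lemma}\label{lem:pull}
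There is an absolute constant $C_0\ge1$ with the following property. For all
large $\ell$ and every realisation of $f$ with $Z\ge C_0\sqrt\ell$, the numbers
$b_p:=1-N^{(p)}/N$ satisfy
\[
\sum_p\nu_pb_p\ge\frac12
\qquad\text{and}\qquad
\sum_p\nu_p(b_p)_+^2\ll Z^{-2}.
\]
\end{lemma}

\begin{proof}
Let $L<p\le X$. Put $u:=G/N$ and $d_p:=D_p/N$, so that
\[
\int|u|^\ell\,\dd\rho=1,\qquad\int|u-d_p|^\ell\,\dd\rho=(1-b_p)^\ell .
\]
By \eqref{eq:small} we have $|d_p|\le7L^{1/4}/(Z\sqrt p)\le7L^{-1/4}\le1/\ell$.
Define
\[
a_p:=\Re\int|u|^{\ell-2}\,\overline{u}\,d_p\,\dd\rho,\qquad
Q_p:=\int\big(|u|+1/\ell\big)^{\ell-2}|d_p|^2\,\dd\rho .
\]
We claim that
\begin{equation}\label{eq:sandwich}
a_p-\ell Q_p\le b_p\le a_p\le\sqrt{Q_p}.
\end{equation}
The second derivative of $t\mapsto|u-td_p|^\ell$ is at most
$\ell^2|u-td_p|^{\ell-2}|d_p|^2$. So Bernoulli's inequality and Taylor's formula
give
\[
1-\ell b_p\le(1-b_p)^\ell\le1-\ell a_p+\ell^2Q_p,
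\]
which is the first inequality. The second follows from H\"older's inequality:
\[
1-a_p=\Re\int|u|^{\ell-2}\,\overline{u}\,(u-d_p)\,\dd\rho\le1-b_p .
\]
The third is the Cauchy--Schwarz inequality for $|u|^{\ell/2}$ and
$|u|^{\ell/2-1}|d_p|$.

We now sum over $p$. By \eqref{eq:noise} and the inequalities of H\"older and
Minkowski,
\[
\sum_p\nu_pQ_p\ll Z^{-2}\int\big(|u|+1/\ell\big)^{\ell-2}\dd\rho
\le Z^{-2}(1+1/\ell)^{\ell-2}\ll Z^{-2}.
\]
With \eqref{eq:sandwich}, this proves the second assertion. By \eqref{eq:drift},
and since $2\log x\ge L$ on the support of $\rho$,
\[
\sum_p\nu_pa_p\ge\int|u|^\ell\,\dd\rho-O\bigg(\frac1Z\int|u|^{\ell-1}\dd\rho\bigg)
\ge1-O(1/Z).
\]
Thus $\sum_p\nu_pb_p\ge1-O(1/Z+\ell/Z^2)$, which is at least $1/2$ if $C_0$ is
large enough.
\end{proof}

\subsection{Convergence of
\texorpdfstring{$\sum_\ell\PP[\mathcal{B}_\ell]$}{the sum of P[B]}}

\begin{prop}\label{prop:main}
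For all large $\ell$ we have $\PP[\mathcal{B}_\ell]\ll\ell^{-2}$.
\end{prop}

\begin{proof}
Let $Y:=(Z-C_0\sqrt\ell)_+$ and $w:=Y^4/N$, with $w:=0$ when $Y=0$. For fixed
$\ell$ these variables are bounded: indeed $Z\le H/\sigma\le L^{1/4}$, and
$N\ge\sigma\ge L^{-1/4}$ when $Y>0$.

The pairs $(f,f^{(p)})$ and $(f^{(p)},f)$ have the same law. Hence
$\E[w(N^{(p)}-N)_+]=\E[w^{(p)}(N-N^{(p)})_+]$, and so
\begin{equation}\label{eq:exchange}
\E\big[w\,(N-N^{(p)})\big]=\E\big[(w-w^{(p)})\,(N-N^{(p)})_+\big].
\end{equation}
The variable on the right can be positive only if $Y>0$ and $N^{(p)}<N$. Suppose
that both hold. Then $0<b_p\le1$ and $w^{(p)}\ge(Y^{(p)})^4/N$. By
\eqref{eq:small} we have $\sigma^{(p)}\le(1+7/\sqrt p)\sigma$, so
\[
\frac{Z^{(p)}}{Z}\ge\frac{1-b_p}{1+7/\sqrt p}\ge1-b_p-\frac7{\sqrt p}.
\]
Since $t\mapsto(t-C_0\sqrt\ell)_+^4$ is convex and $Z\ge1$, we obtain
\begin{align*}
(w-w^{(p)})(N-N^{(p)})
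&\le\big(Y^4-(Y^{(p)})^4\big)\,b_p
\le4Y^3\big(Z-Z^{(p)}\big)\,b_p\\
&\le4Y^3Z\Big(b_p+\frac7{\sqrt p}\Big)b_p
\ll Y^3\Big(Z^2b_p^2+\frac1p\Big).
\end{align*}

Multiply \eqref{eq:exchange} by $\nu_p$ and sum over $p$. Lemma \ref{lem:pull}
applies whenever $Y>0$. By its first assertion, the left side is at least
$\frac12\E[Y^4]$. By its second assertion and the bound $\sum_p\nu_p/p\ll1$, the
right side is at most $O(\E[Y^3])$. Therefore
\[
\E[Y^4]\ll\E[Y^3]\le\E[Y^4]^{3/4},
\]
and so $\E[Y^4]\ll1$. Markov's inequality now gives
$\PP[\mathcal{B}_\ell]=\PP[Y>C_0\sqrt\ell\,]\ll\ell^{-2}$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Proof of Corollary \ref{cor:sharp}}

Only here do we use a deep result. In both models, for each fixed $q\in[2/3,1)$
and all large $y$,
\begin{equation}\label{eq:harper}
\E\big[W_y^q\big]\ll_q(\log_2y)^{-q/2}.
\end{equation}
This is Harper's low moment estimate for random Euler products
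\cite[Section 4]{HarperLow}, combined with Parseval's identity. In this form it
is contained in \cite[Lemma 2.6]{Verreault}, where $W_y$ is called $Z_y$.

Choose $q$ with $q(1+2\varepsilon)>1$. As in \cite{Caich}, we apply the estimate
at sparse points and control the later values by a maximal inequality. By
concavity $(W_y^q)$ is a nonnegative supermartingale, so \eqref{eq:harper} gives
\[
\PP\Big[\sup_{\ell\ge2^m}W_{X_\ell}>2^{-m/2}m^{1+2\varepsilon}\Big]
\le\frac{\E\big[W_{X_{2^m}}^q\big]}{(2^{-m/2}m^{1+2\varepsilon})^q}
\ll_q m^{-q(1+2\varepsilon)}.
\]
This is summable in $m$. By the Borel--Cantelli lemma and Lemma
\ref{lem:energy}, almost surely $I_\ell\ll_\varepsilon\ell^{-1/2}(\log\ell)^{1+2\varepsilon}$
for all large $\ell$. Insert this and $H_\ell\ll_f\sqrt\ell$ in
\eqref{eq:final}. We find that almost surely, for all large $\ell$,
\[
\sup_{X_{\ell-1}\le x\le X_\ell}|G(x)|\ll_\varepsilon\ell^{1/4}(\log\ell)^{1/2+\varepsilon},
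\]
which is the corollary. \hfill$\square$

\end{document}
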